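\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\reals{{\mathbb R}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\scriptd{{\mathcal D}}

\begin{document}

\title[The approximate inverse Riesz-Sobolev inequality]
{A Short Proof of the Approximate Inverse Riesz-Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that subsets of $\reals$ which almost attain equality in the
Riesz-Sobolev inequality are close to intervals. We give a short proof from
first principles, with the optimal exponent and explicit constants. It uses no
inverse theorem for sumsets, no description of the cases of equality, and no
passage to limits of near-extremizers.
\end{abstract}

\maketitle

\section{Introduction}

All sets in this paper are Lebesgue measurable subsets of $\reals$. We write
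$|S|$ for the measure of $S$, $S^\star$ for the interval of length $|S|$
centered at $0$, and $S\bigtriangleup T$ for the symmetric difference. For sets
of finite measure, the Riesz-Sobolev inequality \cite{riesz},\cite{sobolev}
says that the deficit
\[
\scriptd(A,B,E)=\langle \one_{A^\star}*\one_{B^\star},\one_{E^\star}\rangle
-\langle \one_A*\one_B,\one_E\rangle
\]
is nonnegative.

Burchard \cite{burchard} showed that when $|A|,|B|,|E|$ obey the strict triangle
inequalities, the deficit vanishes only for intervals, up to null sets.
Christ \cite[Theorem~1.1]{christ1} obtained an approximate version, which he
applied to Young's inequality in \cite{christyoung}. His proof combines Freiman's
$3k-4$ theorem, a compactness argument, and Burchard's theorem. Our purpose is to
prove Christ's theorem directly, in the following form.

\begin{theorem}\label{mainthm}
Let $\eps,\eps'>0$ and $0<\delta\le(\eps/100)^2$. Let $A,B,E\subset\reals$ have
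positive, finite measures, and put $M=\max(|A|,|B|)$. Assume that
\begin{gather}
\label{range}
(1+\eps')\,\big||A|-|B|\big|\le |E|\le\tfrac13(1-\eps')(|A|+|B|),
\\
\label{nottiny}
|E|\ge 2000\,\delta^{1/2}M/\eps'.
\end{gather}
If $\scriptd(A,B,E)\le\delta M^2$, then $|A\bigtriangleup I|<\eps|A|$ for some
interval $I$.
\end{theorem}

This differs from the statement printed in \cite{christ1} in two ways.
\begin{enumerate}
\item
That statement also assumes $\scriptd(A,B,F)\le\delta M^2$ for a second set $F$,
of measure $3|E|$. We do not need $F$.
\item
That statement omits \eqref{nottiny}, and is false as it stands. When $|A|=|B|$,
condition \eqref{range} allows $E$ and $F$ to be so small that the deficit bounds
carry no information. The proof in \cite{christ1} tacitly uses a lower bound for
$|E|$, through its Corollary~3.3 and Proposition~4.1. The natural correction is
to require $|E|\ge\kappa M$ for a fixed $\kappa>0$, such as $\kappa=\eps'$.
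Theorem~\ref{mainthm} contains the corrected statement, with
\[\delta=\min(\eps/100,\ \kappa\eps'/2000)^2.\]
Moreover, \eqref{nottiny} is the weakest possible lower bound, up to a factor
depending only on $\eps'$. We show in \S\ref{section:example} that the
conclusion can fail for $|E|=\frac23\delta^{1/2}M$, even in the presence of $F$.
\end{enumerate}

Theorem~\ref{mainthm} is a consequence of the next estimate.

\begin{theorem}\label{quantthm}
Let $\sigma>0$, and let $A,B,E\subset\reals$ have finite measures satisfying
\begin{equation}\label{admissible}
\big||B|-|E|\big|+1000\,\sigma\le|A|\le|B|+|E|.
\end{equation}
If $\scriptd(A,B,E)\le\sigma^2$, then $|A\bigtriangleup I|\le34\,\sigma$ for some
interval $I$.
\end{theorem}

The closest earlier result is \cite[Theorem~2.1]{christ2}, where Christ removed
the set $F$, obtained a bound linear in $\sigma$, and showed that this order is
optimal. If the largest of the three measures is $1$ and each triangle inequality
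holds with margin $\eta$, his bound is $O(\sigma/\eta)$, for $\sigma$ below a
small multiple of $\eta^2$. Theorem~\ref{quantthm} gives $34\sigma$, for
$\sigma\le\eta/1000$. Christ also compares the centers of the intervals that
approximate $A,B,E$, which we do not. His proof passes through superlevel sets,
an inequality of Pollard type, and Freiman's theorem to treat two sets of equal
measure, and then patches together a family of truncations.

The later proof in \cite{christ3} covers all dimensions, by means of a
symmetrizing flow and a second order expansion about balls. Christ and Iliopoulou
\cite{CI} treat compact connected Abelian groups, using a stability theorem for
Kneser's inequality. Shao and Xu \cite{SX} derive the case $A=B=E$ from a robust
$3k-4$ theorem.

The proof below needs only Fubini's theorem, inner regularity, and continuity of
translation in $L^1$. It has four steps.
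(i) One truncation of $E$ and $-B$ gives two sets whose measures add up to $|A|$,
and most of whose sums lie in $A$.
(ii) After a few points are discarded, the resulting sets $X,Y$ obey
$|(Y+h)\setminus Y|\le|X\cap[x,x+h]|+6\sigma$ whenever $h\ge0$ and $x,x+h\in X$,
and the same with $X,Y$ exchanged.
(iii) This forces each of $X,Y$ to fill more than half of every interval of length
$15\sigma$ in its convex hull.
(iv) Hence $\one_X*\one_Y\ge\sigma$ on a long interval, which must be close to $A$.

Several ingredients are borrowed. Truncation goes back to Riesz \cite{riesz}, and
is used in \cite{burchard},\cite{christ2},\cite{CF}. The discarding of points is
as in \cite[\S2]{SX}. The idea that differences of one summand are popular
differences of the other appears in \cite[\S3]{SX}, which builds on Lev
\cite{lev}. The pigeonhole argument in (iv) is standard; see
\cite{deroton},\cite{FGY} for its use on the line. The simplification comes from
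the local inequality in (ii), which is a variation on the usual proof that
$|X+Y|\ge|X|+|Y|$, and from its use in (iii). I have not found these two steps in
the literature.

\section{On truncations of sets}

\begin{lemma}\label{lemma:truncate}
Suppose that $\big||B|-|E|\big|<|A|\le|B|+|E|<\infty$. Then there are sets
$X_0,Y_0$, of measures $\frac12(|A|+|E|-|B|)$ and $\frac12(|A|+|B|-|E|)$
respectively, such that
\[
\int_{\reals\setminus A}\one_{X_0}*\one_{Y_0}\le\scriptd(A,B,E).
\]
\end{lemma}

\begin{proof}
Let $a,b,c$ be the measures of $A,B,E$, and let $s=\frac12(b+c-a)$, so that
$0\le s<\min(b,c)$. By Fubini's theorem,
\[
\langle\one_A*\one_B,\one_E\rangle=\int_A|E\cap(B+z)|\,dz.
\]
The function $z\mapsto|E^\star\cap(B^\star+z)|$ has integral $bc$, and outside
$A^\star$ it equals $\max(\frac12(b+c)-|z|,0)$. Thus
\begin{equation}\label{intervalvalue}
\langle\one_{A^\star}*\one_{B^\star},\one_{E^\star}\rangle
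=bc-s^2=sa+(c-s)(b-s).
\end{equation}

Choose $u,v\in[-\infty,\infty)$ so that $E'=E\cap(u,\infty)$ and
$B'=B\cap(v,\infty)$ have measures $c-s$ and $b-s$. Put $X_0=E'$ and $Y_0=-B'$.
The points of $E\cap(B+z)$ outside $E'\cap(B'+z)$ all lie in $E\setminus E'$ if
$u\ge v+z$, and all lie in $(B\setminus B')+z$ otherwise. In either case
\[
|E\cap(B+z)|\le s+|E'\cap(B'+z)|=s+(\one_{X_0}*\one_{Y_0})(z).
\]
Integration over $A$ gives
\[
\langle\one_A*\one_B,\one_E\rangle
\le sa+(c-s)(b-s)-\int_{\reals\setminus A}\one_{X_0}*\one_{Y_0}.
\]
Now compare with \eqref{intervalvalue}.
\end{proof}

\section{Additive structure of the truncated sets}

This section and the next are written at the scale $\sigma=1$. For a set $S$ of
finite measure and $h\ge0$, let
\[
d_S(h)=|(S+h)\setminus S|=\tfrac12\|\one_{S+h}-\one_S\|_1.
\]
This is a continuous function of $h$, and $d_S(0)=0$.

\begin{lemma}\label{lemma:local}
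Suppose that $|X_0|,|Y_0|>1$, that $|X_0|+|Y_0|=|A|<\infty$, and that
\begin{equation}\label{fewsums}
\int_{\reals\setminus A}\one_{X_0}*\one_{Y_0}\le1.
\end{equation}
Then there are compact sets $X\subset X_0$ and $Y\subset Y_0$, with $|X|>|X_0|-1$
and $|Y|>|Y_0|-1$, such that for all $h\ge0$,
\begin{equation}\label{local}
\begin{aligned}
d_Y(h)&\le|X\cap[x,x+h]|+6&&\text{whenever } x,x+h\in X,\\
d_X(h)&\le|Y\cap[y,y+h]|+6&&\text{whenever } y,y+h\in Y.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{fewsums} equals $\int_{X_0}|(x+Y_0)\setminus A|\,dx$. Hence
the points $x\in X_0$ with $|(x+Y_0)\setminus A|>1$ form a set of measure strictly
less than $1$. The same holds with $X_0,Y_0$ exchanged. By inner regularity there
are compact subsets $X,Y$, with measures as required, such that
\begin{equation}\label{goodpoints}
|(x+Y)\setminus A|\le1\ \text{ and }\ |(X+y)\setminus A|\le1
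\qquad\text{for all } x\in X,\ y\in Y.
\end{equation}

Let $x,x+h\in X$, and consider the three sets
\begin{gather*}
\big(X\cap(-\infty,x)\big)+\min Y,\qquad (x+Y)\cup(x+h+Y),\\
\big(X\cap(x+h,\infty)\big)+\max Y.
\end{gather*}
Each lies strictly to the left of the next, and the second has measure
$|Y|+d_Y(h)$. Their union is covered by four of the translates in
\eqref{goodpoints}, so its measure is at most $|A|+4$. Therefore
\[
|X|-|X\cap[x,x+h]|+|Y|+d_Y(h)\le|A|+4\le|X|+|Y|+6.
\]
This is the first half of \eqref{local}. The second follows by symmetry.
\end{proof}

\section{A lower bound for local densities}

We use \eqref{local} twice: first as an upper bound for its left side, and then as
a lower bound for its right side.

\begin{lemma}\label{lemma:density}
Let $X,Y$ be compact sets of measures greater than $315$ which satisfy
\eqref{local}. Then $|X\cap W|\ge8$ for every interval $W\subset[\min X,\max X]$
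of length $15$, and likewise for $Y$.
\end{lemma}

\begin{proof}
Suppose that $0\le h\le15$ and $d_Y(h)<|Y|$. Then $Y$ meets $Y+h$, so
\eqref{local} gives $d_X(h)\le21<|X|$. Then $X$ meets $X+h$, so \eqref{local}
gives $d_Y(h)\le21$. Thus on $[0,15]$ the function $d_Y$ takes no value strictly
between $21$ and $|Y|$. Since it is continuous and vanishes at $0$, it is at most
$21$ throughout $[0,15]$.

Fubini's theorem now gives
\[
\int_Y\big|[y,y+15]\setminus Y\big|\,dy=\int_0^{15}d_Y(h)\,dh\le315<|Y|,
\]
so there is a point $y$ with $|Y\cap[y,y+15]|\ge14$. Comparing the parts of $Y+h$
and of $Y$ to the right of $y+h$, we find that for every $h\ge15$,
\[
d_Y(h)\ge|Y\cap(y,\infty)|-|Y\cap(y+h,\infty)|\ge14.
\]

Given $W$, let $[x,x+h]$ be the smallest interval which contains $W$ and has both
endpoints in $X$. Then $h\ge15$, and by \eqref{local},
\[
|X\cap W|=|X\cap[x,x+h]|\ge d_Y(h)-6\ge8.
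\]
The hypotheses are symmetric, so the same conclusion holds for $Y$.
\end{proof}

\section{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{quantthm}]
Dilating the three sets by $\sigma^{-1}$ multiplies the deficit by $\sigma^{-2}$,
so we may assume that $\sigma=1$. By \eqref{admissible},
Lemma~\ref{lemma:truncate} provides sets $X_0,Y_0$ of measures at least $500$ which
satisfy the hypotheses of Lemma~\ref{lemma:local}. That lemma provides compact sets
$X,Y$ to which Lemma~\ref{lemma:density} applies. Let
\[
I=[\min X+\min Y+15,\ \max X+\max Y-15].
\]
Then $|I|\ge|X|+|Y|-30\ge|A|-32$.

Each $z\in I$ can be written as $u+v+15$, with $u\in[\min X,\max X-15]$ and
$v\in[\min Y,\max Y-15]$. Let $W=[u,u+15]$, so that $z-W=[v,v+15]$. By
Lemma~\ref{lemma:density}, each of $X$ and $z-Y$ meets $W$ in measure at least $8$.
Hence
\[
(\one_{X_0}*\one_{Y_0})(z)\ge|X\cap(z-Y)|\ge8+8-15=1.
\]
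It follows from \eqref{fewsums} that $|I\setminus A|\le1$, and so
\[
|A\bigtriangleup I|=|A|-|I|+2|I\setminus A|\le34.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $a,b,c$ be the measures of $A,B,E$, and let $\sigma=\delta^{1/2}M$.
Condition \eqref{range} implies that $\eps'<1$ and $|a-b|\le c\le\frac13(a+b)$.
In particular $a\le b+c$ and $M\le2a$. By \eqref{range} and \eqref{nottiny},
\[
a-|b-c|=\min(c+a-b,\ a+b-c)\ge\min\Big(\frac{\eps'c}{1+\eps'},\,2c\Big)
\ge\frac{\eps'c}2\ge1000\,\sigma.
\]
Theorem~\ref{quantthm} therefore yields an interval $I$ with
$|A\bigtriangleup I|\le68\,\delta^{1/2}a<\eps a$.
\end{proof}

\section{Necessity of a lower bound for \texorpdfstring{$|E|$}{|E|}}
\label{section:example}

Take $\eps=\eps'=\frac12$ and any $\delta\in(0,\frac14]$. Let
$A=[0,\frac12]\cup[2,\frac52]$ and $B=-A$. Let $E,F$ be the intervals centered at
$0$ with lengths $\frac23\delta^{1/2}$ and $2\delta^{1/2}$. Then $M=1$, $|F|=3|E|$,
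and \eqref{range} holds. For $|z|\le\frac12$,
\[
(\one_A*\one_B)(z)=1-2|z|,\qquad(\one_{A^\star}*\one_{B^\star})(z)=1-|z|.
\]
Consequently $\scriptd(A,B,E)=\delta/9$ and $\scriptd(A,B,F)=\delta$, so every
hypothesis printed in \cite[Theorem~1.1]{christ1} is satisfied. But an interval $I$
either misses one component of $A$ or contains the gap between the two. Thus
$|A\bigtriangleup I|\ge\frac12=\eps|A|$ for every $I$.

\end{document}
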